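\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\regrand}{\partial X^{reg}}
\newcommand{\Frand}{\partial^F X}
\newcommand{\is}{\mathrm{Is}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\tv}{\pitchfork}
\newcommand{\prf}{\noindent{\sl Proof.\ }}
\newcommand{\prfof}[1]{\medskip\noindent{\sl Proof of #1.\ }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\mainthm}[2]{\par\medskip\noindent{\bf Theorem #1}\quad{\sl #2}\par\medskip}

\newtheorem{df}{\sc Definition}[section]
\newtheorem{lem}[df]{\sc Lemma}
\newtheorem{prp}[df]{\sc Proposition}
\newtheorem{cor}[df]{\sc Corollary}

\begin{document}

\title{Transversality and asymptotic geometry in products of rank one Hadamard spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
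We give a short proof of G.~Link's five theorems on discrete groups acting on a product of two locally compact Hadamard spaces with rank one isometries. They describe the limit set, the limit cone and the fixed points of regular axial elements, and they assert that the directional growth function $\Psi_\Gamma$ is upper semi-continuous and concave.

The geometric part rests on one fact: any two points in the product of the compactified factors can be made transverse by an element of the group. For the counting part we identify the hypograph of $\Psi_\Gamma$ with the asymptotic cone of a set which is closed under addition up to a bounded error. Neither free subgroups nor Quint's concavity theorem are needed.
\end{abstract}

\section{Introduction}

Let $X=X_1\times X_2$ be a product of two locally compact Hadamard spaces, with distance $d=\sqrt{d_1^2+d_2^2}$ and base point $o=(o_1,o_2)$. A geodesic ray of $X$ moves in the two factors with speeds $\cos\theta$ and $\sin\theta$. The angle $\theta\in[0,\pi/2]$ depends only on the endpoint of the ray and is called its {\sl slope}. The boundary points with slope in $(0,\pi/2)$ form the {\sl regular boundary}
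$$\regrand\cong\Frand\times(0,\pi/2)\,,\qquad\mbox{where}\quad\Frand:=\partial X_1\times\partial X_2\,.$$

Let $\Gamma\subseteq\is(X_1)\times\is(X_2)$ be a group acting properly discontinuously on $X$, and let $L_\Gamma:=\overline{\Gamma o}\cap\partial X$ be its limit set. The projections of $L_\Gamma\cap\regrand$ to $\Frand$ and to $(0,\pi/2)$ are the {\sl Furstenberg limit set} $F_\Gamma$ and the {\sl set of slopes} $P_\Gamma$. An element $\gamma=(\gamma_1,\gamma_2)$ is {\sl regular axial} if each $\gamma_i$ translates a geodesic line which bounds no flat half-plane. It then has attractive and repulsive fixed points $\gamma^\pm=(\gamma_1^\pm,\gamma_2^\pm)\in\Frand$ and translation lengths $l(\gamma_1),l(\gamma_2)>0$. Throughout, we assume that one of the following conditions holds.
\begin{enumerate}
\item[(I)] $\Gamma$ contains a regular axial element $h$, and for $i=1,2$ the projection $\Gamma_i\subseteq\is(X_i)$ has an infinite limit set and no global fixed point in $\partial X_i$.
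\item[(II)] $\Gamma$ contains regular axial elements $g,h$ which are independent in each factor, that is, $\{g_i^+,g_i^-\}\cap\{h_i^+,h_i^-\}=\emptyset$ for $i=1,2$.
\end{enumerate}
This setting was studied by Link \cite{L10}, whose motivating examples are Kac--Moody groups over finite fields. She proved Theorems A and B below under (I), and Theorems C, D and E under (II). We prove all five under either condition. The first two describe the limit set.

\mainthm{A}{$F_\Gamma$ is non-empty, closed and $\Gamma$-invariant, and it lies in every subset of $\Frand$ with these three properties.}

\mainthm{B}{$L_\Gamma\cap\regrand=F_\Gamma\times P_\Gamma$.}

The next two recover $P_\Gamma$ and $F_\Gamma$ from the regular axial elements. Let $\ell_\Gamma\subseteq[0,\pi/2]$ be the closure of the set of angles $\arctan\big(l(\gamma_2)/l(\gamma_1)\big)$ with $\gamma\in\Gamma$ regular axial. Let $\Delta$ be the set of pairs $(\xi,\eta)\in\Frand\times\Frand$ with $\xi_1=\eta_1$ or $\xi_2=\eta_2$.

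\mainthm{C}{$P_\Gamma=\ell_\Gamma\cap(0,\pi/2)$. Both $P_\Gamma$ and $\ell_\Gamma$ are intervals, possibly reduced to a point.}

\mainthm{D}{The pairs $(\gamma^+,\gamma^-)$ with $\gamma\in\Gamma$ regular axial form a dense subset of $(F_\Gamma\times F_\Gamma)\setminus\Delta$.}

For the last theorem put $H(\gamma):=\big(d_1(o_1,\gamma_1o_1),d_2(o_2,\gamma_2o_2)\big)$, and write $\theta(v)\in[0,\pi/2]$ for the polar angle of a non-zero vector $v\in\RR^2_{\ge0}$. The {\sl exponent of growth of slope $\theta$} is
$$\delta_\theta(\Gamma):=\lim_{\eps\to0}\,\limsup_{n\to\infty}\frac{\log N_\theta^\eps(n)}{n}\,,$$
where
$$N_\theta^\eps(n):=\#\{\gamma\in\Gamma:\ n-1<d(o,\gamma o)\le n\,,\ |\theta(H(\gamma))-\theta|<\eps\}$$
and $\log0=-\infty$. The limit exists by monotonicity in $\eps$. Set $\Psi_\Gamma(v):=\Vert v\Vert\,\delta_{\theta(v)}(\Gamma)$ for $v\ne0$, and $\Psi_\Gamma(0):=0$. We also allow some $\delta_\theta(\Gamma)$ to be $+\infty$, and in that case set $\Psi_\Gamma(0):=+\infty$ instead.

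\mainthm{E}{$\Psi_\Gamma$ is upper semi-continuous and concave. That is, its hypograph $\{(v,t)\in\RR^2_{\ge0}\times\RR:\ t\le\Psi_\Gamma(v)\}$ is closed and convex.}

The models for these results are the theorems of Benoist \cite{Be} and Quint \cite{Q} on Zariski dense subgroups of semisimple groups. Products of negatively curved manifolds were treated by Dal'Bo and Kim \cite{DK}. The proofs in \cite{L10} use a ping-pong argument with six cases (Proposition~5.1 there), two results on translation lengths of words (Proposition~2.8 and Lemma~2.9), a study of $\Gamma$-related points (Theorem~5.4), and Quint's concavity criterion \cite[Theorem~3.2.1]{Q}. Link's extension to more factors \cite{L16} also works with ping-pong and free subgroups.

We replace these tools by two elementary statements. Proposition~\ref{key} says that any two points of $\overline{X}_1\times\overline{X}_2$ can be made transverse by an element of $\Gamma$. It involves no constants, and compactness makes it uniform. Lemma~\ref{cone} says that a set which is closed under addition up to a bounded error has a convex asymptotic cone. In $\RR^2$ it shows that $P_\Gamma$ is an interval, and in $\RR^3$ it gives both assertions of Theorem~E. Beyond the basic theory of Hadamard spaces we quote only three lemmas from Ballmann's book \cite{Ba95}. They concern a single rank one geodesic in a single space, and \cite{L10} takes them as given too.

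Several of the ideas have a history. The use of transversality together with a finite set of correcting elements goes back to Abels, Margulis and Soifer \cite{AMS}. Benoist \cite{Be} used their work to identify his limit cone with an asymptotic cone. Kassel and Potrie \cite{KP} give a version for several Gromov hyperbolic spaces at once. For contracting elements there are Yang's extension lemma \cite{Y} and its simultaneous use by Cui and Wan \cite{CW}. The coset argument in Proposition~\ref{key} is the simplest case of a lemma of B.~H.~Neumann \cite{N}; for limit points its conclusion is \cite[Lemma~4.1]{L10}, which follows Dal'Bo and Kim. The generic product is Quint's idea, and the bound on its fibres in Proposition~\ref{count} is a direct form of the argument in \cite[Proposition~7.2]{L10}. Lemma~\ref{cone} is a superadditivity argument in the style of Fekete. Our contribution is the reduction of all five theorems to the two statements above.

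Section~2 treats a single Hadamard space and asymptotic cones, and Section~3 establishes transversality in the product. Theorems A and B are proved in Section~4, Theorems C and D in Section~5, and Theorem~E in Sections~6 and~7.

\section{Preliminaries}

Let $(Y,d)$ be a locally compact Hadamard space with base point $o$; see \cite{Ba95,BH} for background. The space $\overline Y=Y\cup\partial Y$ is compact and metrizable. A sequence in $\overline Y$ converges to $\xi\in\partial Y$ exactly when the geodesics from $o$ to its terms converge, uniformly on bounded intervals, to the ray from $o$ to $\xi$. Moving the terms by a bounded distance does not change such a limit. By a geodesic we mean a segment, a ray or a line, and $[x,y]$ is the segment from $x$ to $y$.

A line is {\sl rank one} if it bounds no flat half-plane. An isometry $\gamma$ is {\sl axial} if it translates a line, called an {\sl axis}, by some $l(\gamma)>0$. The endpoints of an axis are $\gamma^\pm=\lim_{n\to\infty}\gamma^{\pm n}o$. If $\gamma$ has a rank one axis, it is called {\sl rank one}. These are the facts we quote.

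\begin{lem}\label{ballmann} {\rm (\cite{Ba95}, Lemmas III.3.1, III.3.2, III.3.3)}
Let $\sigma$ be a rank one line in $Y$ with endpoints $\xi$ and $\zeta$.
\begin{enumerate}
\item[(a)] There are $c>0$ and neighborhoods $U,V\subseteq\overline Y$ of $\xi,\zeta$ such that each point of $U$ is joined to each point of $V$ by a geodesic, and all such geodesics pass within distance $c$ of $o$.
\item[(b)] If $\gamma_n$ are isometries with $\gamma_no\to\xi$ and $\gamma_n^{-1}o\to\zeta$, then $\gamma_n$ is axial for large $n$, and $\gamma_n^+\to\xi$, $\gamma_n^-\to\zeta$.
\item[(c)] If $\sigma$ is an axis of an isometry, then each point of $\partial Y\setminus\{\xi\}$ is joined to $\xi$ by a rank one line.
\end{enumerate}
\end{lem}
All lines in (a) are rank one, because a flat half-plane would contain lines with the same endpoints arbitrarily far from $o$.

The following definition includes interior points. This spares us a separate treatment of sequences which stay bounded in one factor.

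\begin{df}
Two points $x,y\in\overline Y$ are {\sl transverse}, written $x\tv y$, if at least one of them lies in $Y$, or if they are the endpoints of a rank one line.
\end{df}
This relation is symmetric and invariant under isometries.

\begin{lem}\label{trans}
\begin{enumerate}
\item[(a)] If $x\tv y$, there are $c>0$ and a neighborhood of $(x,y)$ in $\overline Y\times\overline Y$ such that every pair in it is transverse, and every geodesic joining such a pair passes within distance $c$ of $o$.
\item[(b)] If $h$ is rank one, each of $h^+,h^-$ is transverse to every point of $\overline Y$ other than itself.
\end{enumerate}
Now let $\gamma_n$ be isometries with $\gamma_no\to\xi\in\partial Y$ and $\gamma_n^{-1}o\to\zeta\in\partial Y$.
\begin{enumerate}
\item[(c)] If $x\tv\zeta$, then $\gamma_nx\to\xi$.
\item[(d)] If $\xi\tv\zeta$, then $\gamma_n$ is rank one for large $n$, $(\gamma_n^+,\gamma_n^-)\to(\xi,\zeta)$, and $d(o,\gamma_no)-l(\gamma_n)$ is bounded.
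\end{enumerate}
\end{lem}
\prf (a) If, say, $x\in Y$, take the product of a ball around $x$ with $\overline Y$. Otherwise use Lemma~\ref{ballmann}(a). Part (b) restates Lemma~\ref{ballmann}(c).

(c) This argument is classical; compare \cite{Ba82}. By (a), for large $n$ the geodesic from $\gamma_n^{-1}o$ to $x$ passes within $c$ of $o$. So the geodesic from $o$ to $\gamma_nx$ contains a point $z_n$ with $d(z_n,\gamma_no)\le c$. Then $z_n\to\xi$, and hence $\gamma_nx\to\xi$.

(d) By Lemma~\ref{ballmann}(b), $\gamma_n$ is eventually axial and $(\gamma_n^+,\gamma_n^-)\to(\xi,\zeta)$. By Lemma~\ref{ballmann}(a), its axes are eventually rank one and pass within $c$ of $o$. Thus $l(\gamma_n)\le d(o,\gamma_no)\le l(\gamma_n)+2c$.\qed

In particular, (b) and (c) show that a rank one isometry $h$ satisfies
\begin{equation}\label{northsouth}
h^nx\to h^+\qquad\mbox{for all }\ x\in\overline Y\setminus\{h^-\}\,.
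\end{equation}

We also need a fact about subsets of $\RR^m$. The {\sl asymptotic cone} $\Cone(S)$ of a non-empty set $S\subseteq\RR^m$ consists of all limits $\lim p_k/r_k$ with $p_k\in S$ and $r_k\to\infty$. It is invariant under multiplication by positive numbers, and a diagonal argument shows that it is closed. We call $S$ {\sl almost additive} if there is a constant $C$ such that for all $p,q\in S$ some point of $S$ lies within distance $C$ of $p+q$.

\begin{lem}\label{cone}
If $S$ is almost additive, then $\Cone(S)$ is closed under addition, and hence convex.
\end{lem}
\prf Let $p=\lim p_k/m_k$ and $q=\lim q_k/n_k$ with $p_k,q_k\in S$ and $m_k,n_k\to\infty$. After rounding, $m_k$ and $n_k$ are positive integers. By induction, a sum of $j$ points of $S$ lies within $jC$ of a point of $S$. So there is $s_k\in S$ with
$$\Vert s_k-n_kp_k-m_kq_k\Vert\le(m_k+n_k)\,C\,.$$
Dividing by $m_kn_k$ gives $s_k/(m_kn_k)\to p+q$.\qed

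\section{Transversality in a product of Hadamard spaces}

We return to $X=X_1\times X_2$ and to $\Gamma$, and fix $h\in\Gamma$ as in (I) or (II). We work in the compact space
$$Z:=\overline X_1\times\overline X_2\,,$$
which contains both $X$ and $\Frand$. For $x,y\in Z$ we write $x\tv y$ if $x_i\tv y_i$ for $i=1,2$. Lemma~\ref{trans} applies factor by factor; in particular, transversality is an open condition on $Z\times Z$.

Limits are taken in $Z$ unless we say otherwise. Since $H(\gamma^{-1})=H(\gamma)$, a sequence in $\Gamma$ with $\gamma_no\to\xi\in\Frand$ has a subsequence along which $\gamma_n^{-1}o$ also converges to a point of $\Frand$. The geodesics issuing from $o$ have the form $t\mapsto(\sigma_1(t\cos\theta),\sigma_2(t\sin\theta))$. So for $(\xi,\theta)\in\regrand$ we have
\begin{equation}\label{topology}
\gamma_no\to(\xi,\theta)\ \mbox{ in }X\cup\partial X\quad\Longleftrightarrow\quad\gamma_no\to\xi\ \mbox{ in }Z\ \mbox{ and }\ \theta(H(\gamma_n))\to\theta\,.
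\end{equation}
For a regular axial $\gamma\in\Gamma$ put $T(\gamma):=(l(\gamma_1),l(\gamma_2))$. As $H(\gamma^{\pm n})-nT(\gamma)$ is bounded for $n\ge0$, (\ref{topology}) gives
\begin{equation}\label{axiallimit}
\gamma^\pm\in F_\Gamma\qquad\mbox{and}\qquad\theta(T(\gamma))\in P_\Gamma\,.
\end{equation}
In particular $F_\Gamma$ and $P_\Gamma$ are non-empty. Apart from the existence of $h$, conditions (I) and (II) are used only through the following lemma.

\begin{lem}\label{infinite}
For $i=1,2$, every $\Gamma_i$-orbit in $\partial X_i$ is infinite.
\end{lem}
\prf Suppose $A$ is a finite orbit. Its points are periodic under $h_i$, so $A\subseteq\{h_i^+,h_i^-\}$ by (\ref{northsouth}). Under (II) we also get $A\subseteq\{g_i^+,g_i^-\}$, which is impossible.

Under (I) there is no global fixed point, so $A=\{h_i^+,h_i^-\}$. Let $\xi$ be a limit point of $\Gamma_i$, and choose $\gamma_n\in\Gamma_i$ such that $\gamma_no_i\to\xi$ and $\gamma_n^{-1}o_i$ converges, say to $\zeta$. Some $x\in A$ differs from $\zeta$, and Lemma~\ref{trans}(b),(c) give $\xi=\lim\gamma_nx\in A$. So the limit set of $\Gamma_i$ is finite, a contradiction.\qed

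\begin{prp}\label{key}
For all $x,y\in Z$ there exists $\gamma\in\Gamma$ with $\gamma x\tv y$.
\end{prp}
\prf We first find $\alpha\in\Gamma$ with $\alpha_ix_i\ne h_i^-$ for $i=1,2$. The stabilizer $G_i\subseteq\Gamma$ of $h_i^-$ has infinite index by Lemma~\ref{infinite}, and the elements sending $x_i$ to $h_i^-$ lie in a single coset $G_ia_i$. Suppose that $\Gamma=G_1a_1\cup G_2a_2$, and pick $b\notin G_1a_1$. Then $G_1b\subseteq G_2a_2=G_2b$, so $G_1\subseteq G_2$. Hence $\Gamma=G_2a_1\cup G_2a_2$, which is impossible. So $\alpha$ exists.

In the same way we find $\beta\in\Gamma$ with $\beta_iy_i\ne h_i^+$ for $i=1,2$. Now $h^n\alpha x\to h^+$ by (\ref{northsouth}), and $h^+\tv\beta y$ by Lemma~\ref{trans}(b). By openness, $h^n\alpha x\tv\beta y$ for large $n$. Take $\gamma=\beta^{-1}h^n\alpha$.\qed

Compactness turns this into a uniform statement. We write $\Vert\cdot\Vert_\infty$ for the maximum norm.

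\begin{cor}\label{product}
There are a finite set $\Lambda\subseteq\Gamma$ and $c>0$ with the following property. For all $\gamma,\varphi\in\Gamma$ there is $\lambda\in\Lambda$ such that $\psi:=\gamma\lambda\varphi$ satisfies
\begin{enumerate}
\item[(a)] $d_i\big(\gamma_io_i,[o_i,\psi_io_i]\big)\le c$ for $i=1,2$,
\item[(b)] $\Vert H(\psi)-H(\gamma)-H(\varphi)\Vert_\infty\le3c$.
\end{enumerate}
\end{cor}
\prf For each $(x,y)\in Z\times Z$ choose $\lambda\in\Gamma$ with $x\tv\lambda y$. By Lemma~\ref{trans}(a), the distances $d_i(o_i,[x_i',\lambda_iy_i'])$ are bounded for $(x',y')\in X\times X$ in some neighborhood of $(x,y)$. Finitely many of these neighborhoods cover $Z\times Z$. Let $\Lambda$ consist of the corresponding elements $\lambda$, and let $c$ exceed the corresponding bounds and all the numbers $d(o,\lambda o)$, $\lambda\in\Lambda$.

Taking $(x',y')=(\gamma^{-1}o,\varphi o)$ and translating by $\gamma$ gives (a). By (a), $d_i(o_i,\psi_io_i)$ differs by at most $2c$ from $d_i(o_i,\gamma_io_i)+d_i(\gamma_io_i,\psi_io_i)$. The last term equals $d_i(\lambda_i^{-1}o_i,\varphi_io_i)$, which differs by at most $c$ from $d_i(o_i,\varphi_io_i)$. This gives (b).\qed

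\section{Minimality and splitting of the limit set}

We obtain both theorems by slicing the regular limit set according to slope.

\prfof{Theorems A and B} Let $A\subseteq\Frand$ be non-empty, closed and $\Gamma$-invariant, and let $\xi\in F_\Gamma$. Choose $\gamma_n\in\Gamma$ with $\gamma_no\to\xi$ and $\gamma_n^{-1}o\to\zeta\in\Frand$. By Proposition~\ref{key} the invariant set $A$ contains a point $\eta\tv\zeta$. Lemma~\ref{trans}(c) gives $\xi=\lim\gamma_n\eta\in A$. Thus $F_\Gamma\subseteq A$.

For $\theta\in P_\Gamma$, the slice $\{\xi\in\Frand:(\xi,\theta)\in L_\Gamma\}$ is non-empty, closed and $\Gamma$-invariant, so it contains $F_\Gamma$. It is also contained in $F_\Gamma$ by definition. So every such slice equals $F_\Gamma$, which is Theorem~B. Since $P_\Gamma\ne\emptyset$, it follows that $F_\Gamma$ is itself non-empty, closed and invariant. This completes the proof of Theorem~A.\qed

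\section{Slopes and fixed points of regular axial isometries}

All the regular axial elements we need are supplied by Lemma~\ref{trans}(d).

\prfof{Theorem C} By (\ref{topology}) and the compactness of $Z$,
$$P_\Gamma=\{\theta\in(0,\pi/2):\ (\cos\theta,\sin\theta)\in\Cone(H(\Gamma))\}\,.$$
The set $H(\Gamma)$ is almost additive by Corollary~\ref{product}(b), so its asymptotic cone is closed and convex. Hence $P_\Gamma$ is an interval which is closed in $(0,\pi/2)$. With (\ref{axiallimit}) this gives $\ell_\Gamma\cap(0,\pi/2)\subseteq P_\Gamma$.

Conversely, let $\theta\in P_\Gamma$. Choose $\gamma_n\in\Gamma$ with $\theta(H(\gamma_n))\to\theta$, $\gamma_no\to\xi\in\Frand$ and $\gamma_n^{-1}o\to\zeta\in\Frand$. By Proposition~\ref{key} there is $\alpha\in\Gamma$ with $\alpha\xi\tv\zeta$. We have $\alpha\gamma_no\to\alpha\xi$ and $(\alpha\gamma_n)^{-1}o\to\zeta$. By Lemma~\ref{trans}(d), $\alpha\gamma_n$ is regular axial for large $n$, and $T(\alpha\gamma_n)$ stays at bounded distance from $H(\alpha\gamma_n)$, hence from $H(\gamma_n)$. Since $\Vert H(\gamma_n)\Vert\to\infty$, we get $\theta(T(\alpha\gamma_n))\to\theta$. So $\theta\in\ell_\Gamma$.

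Finally, $\ell_\Gamma$ is now the closure of $P_\Gamma$, so it is an interval too.\qed

\prfof{Theorem D} The pairs $(\gamma^+,\gamma^-)$ lie in $(F_\Gamma\times F_\Gamma)\setminus\Delta$ by (\ref{axiallimit}). By Theorem~A the orbits $\Gamma h^+$ and $\Gamma h^-$ are dense in $F_\Gamma$. As $\Delta$ is closed, it suffices to approximate pairs $(\alpha h^+,\beta h^-)\notin\Delta$ with $\alpha,\beta\in\Gamma$. Such a pair is transverse, by Lemma~\ref{trans}(b) applied to $\alpha_ih_i\alpha_i^{-1}$. The elements $\gamma_n:=\alpha h^n\beta^{-1}$ satisfy $\gamma_no\to\alpha h^+$ and $\gamma_n^{-1}o\to\beta h^-$. By Lemma~\ref{trans}(d) they are regular axial for large $n$, and $(\gamma_n^+,\gamma_n^-)\to(\alpha h^+,\beta h^-)$.\qed

\section{The exponent of growth as an asymptotic cone}

To treat $\Psi_\Gamma$ in the same way as $P_\Gamma$, we add a third coordinate which records the number of orbit points. For $u\in\ZZ^2_{\ge0}$ let
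$$\Gamma(u):=\{\gamma\in\Gamma:\ H(\gamma)\in u+[0,1)^2\}\,.$$
These sets partition $\Gamma$, and they are finite by proper discontinuity. Put
$$S:=\{(u,t)\in\ZZ^2_{\ge0}\times\RR:\ e^t\le\#\Gamma(u)\}\qquad\mbox{and}\qquad K:=\Cone(S)\,.$$

\begin{lem}\label{hypograph}
For $v\in\RR^2_{\ge0}\setminus\{0\}$ and $t\in\RR$ we have $(v,t)\in K$ if and only if $t\le\Psi_\Gamma(v)$.
\end{lem}
\prf By homogeneity we may assume $v=(\cos\theta,\sin\theta)$, so that $\Psi_\Gamma(v)=\delta_\theta(\Gamma)$.

Let $(v,t)=\lim(u_k,t_k)/r_k$ with $(u_k,t_k)\in S$ and $r_k\to\infty$, and fix $\eps>0$. For large $k$, all $\gamma\in\Gamma(u_k)$ satisfy $|\theta(H(\gamma))-\theta|<\eps$. Their displacements $d(o,\gamma o)$ lie between $\Vert u_k\Vert$ and $\Vert u_k\Vert+\sqrt2$, hence in at most three intervals $(n-1,n]$. So there are integers $n_k$ with $n_k/r_k\to1$ and $N_\theta^\eps(n_k)\ge e^{t_k}/3$. As $\eps$ is arbitrary, $\delta_\theta(\Gamma)\ge t$.

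Conversely, let $t<\delta_\theta(\Gamma)$. Choose integers $n_k\to\infty$ with $N_\theta^{1/k}(n_k)\ge e^{tn_k}$. The elements counted here lie in at most $(n_k+1)^2$ of the sets $\Gamma(u)$. So some $\Gamma(u_k)$ contains at least $e^{tn_k}/(n_k+1)^2$ of them. In particular it contains one of them, which forces $u_k/n_k\to v$. The points $\big(u_k,\,tn_k-2\log(n_k+1)\big)$ belong to $S$, and dividing by $n_k$ gives $(v,t)\in K$. The case $t=\delta_\theta(\Gamma)$ follows because $K$ is closed.\qed

\section{The generic product and concavity}

It remains to show that $S$ is almost additive. For this we bound the fibres of the product from Corollary~\ref{product}.

\begin{prp}\label{count}
There is $C\ge1$ such that for all $u,v\in\ZZ^2_{\ge0}$ some $w\in\ZZ^2_{\ge0}$ satisfies
$$\Vert w-u-v\Vert_\infty\le C\qquad\mbox{and}\qquad\#\Gamma(u)\cdot\#\Gamma(v)\le C\cdot\#\Gamma(w)\,.$$
\end{prp}
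\prf Assign to each $(\gamma,\varphi)\in\Gamma(u)\times\Gamma(v)$ an element $\psi=\gamma\lambda\varphi$ as in Corollary~\ref{product}. By part (b) of the corollary, $\psi\in\Gamma(w)$ for some $w$ with $\Vert w-u-v\Vert_\infty\le3c+2$. There are at most $(6c+5)^2$ such $w$.

Suppose that $(\gamma',\varphi')\in\Gamma(u)\times\Gamma(v)$ is assigned the same element $\psi=\gamma'\lambda'\varphi'$. By part (a), the segment $[o_i,\psi_io_i]$ contains points $z_i$ and $z_i'$ within distance $c$ of $\gamma_io_i$ and $\gamma_i'o_i$ respectively. Since $\gamma,\gamma'\in\Gamma(u)$, we have
$$d_i(z_i,z_i')=|d_i(o_i,z_i)-d_i(o_i,z_i')|\le2c+1\,.$$
Hence $\gamma^{-1}\gamma'$ lies in the finite set $B:=\{\beta\in\Gamma:\Vert H(\beta)\Vert_\infty\le4c+1\}$. As $\varphi'$ is determined by $\psi$, $\gamma'$ and $\lambda'$, at most $\#B\cdot\#\Lambda$ pairs are assigned to $\psi$. The pigeonhole principle gives the claim with $C=(6c+5)^2\cdot\#B\cdot\#\Lambda$.\qed

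\prfof{Theorem E} If $(u,s),(v,t)\in S$ and $w$ is as in Proposition~\ref{count}, then $(w,s+t-\log C)\in S$. So $S$ is almost additive, and $K$ is a closed convex cone by Lemma~\ref{cone}. By Lemma~\ref{hypograph}, $K$ agrees with the hypograph of $\Psi_\Gamma$ over every $v\ne0$.

They also agree over $v=0$. Indeed, $S$ contains $(0,t)$ for all $t\le0$, and so does $K$. Thus we only have to check that $(0,1)\in K$ exactly when $\Psi_\Gamma(v)=+\infty$ for some $v\ne0$. If $\Psi_\Gamma(v)=+\infty$, then $(0,1)=\lim(v/n,1)\in K$. Conversely, since $\Gamma$ is infinite, $K$ contains a point $(v,0)$ with $v\ne0$. If $(0,1)\in K$, then $(v,t)\in K$ for all $t>0$, and so $\Psi_\Gamma(v)=+\infty$.

Hence the hypograph of $\Psi_\Gamma$ is the closed convex set $K$.\qed

\noindent{\sc Remark.}\quad Proper discontinuity was used only for Theorem~E. The number of factors mattered only in the coset argument of Proposition~\ref{key}. For $r$ factors that argument is replaced by Neumann's lemma \cite{N}: no group is a finite union of cosets of subgroups of infinite index. Slopes then become unit vectors in $\RR^r_{\ge0}$, intervals become spherically convex sets, and elsewhere only the constants change. For $r$ factors these statements are due to Link \cite{L16}. Her paper has further results, such as the positivity of $\Psi_\Gamma$ in the relative interior of the limit cone, which we have not treated.

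\end{document}
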